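# Uniform slope bounds for thin film epitaxy and uniform $L^\infty$ bounds for the Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the epitaxial growth equation with slope selection in dimensions $d\le 8$, we prove that $\|\nabla h(t)\|_\infty\le C_d\max\{1,\|\nabla h_0\|_\infty\}$ for all times. The constant is independent of the diffusion coefficient $\nu$ and of the size of the system. This settles, in these dimensions, a conjecture of Li, Qiao and Tang. We prove the same bound for the Cahn–Hilliard equation with the untruncated quartic potential. For $d\le3$ we also prove it for the stabilized semi-implicit Cahn–Hilliard scheme. That scheme is therefore energy stable for every time step, with a stabilization constant independent of $\nu$ and of the step.

## 1. Introduction

Let $\nu>0$ and $f(u)=(|u|^2-1)u$. On $\mathbb R^d$ we consider the epitaxy equation and the Cahn–Hilliard equation,
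$$\partial_th+\nu\Delta^2h=\operatorname{div}f(\nabla h),\qquad u:=\nabla h,\tag{MBE}$$
$$\partial_tu+\nu\Delta^2u=\Delta f(u).\tag{CH}$$
We also consider the stabilized scheme for (CH), with time step $\tau$ and stabilization constant $A$:
$$\frac{u^n-u^{n-1}}{\tau}=\Delta\mu^n,\qquad \mu^n=-\nu\Delta u^n+f(u^{n-1})+A(u^n-u^{n-1}).\tag{S}$$
We only assume that $u$ is initially bounded. This includes tori of every size and, by reflection, rectangular boxes with Neumann conditions.

Both equations are gradient flows of
$$\mathcal E(u)=\int\tfrac\nu2|\nabla u|^2+\tfrac14(|u|^2-1)^2 .$$
The potential is meant to keep $|u|$ of order one, but there is no maximum principle. The question is whether $u$ nevertheless stays bounded independently of $\nu$.

### Previous results

*Epitaxy.* Li, Qiao and Tang [16] showed that the maximum principle for $\nabla h$ fails. For data of energy $O(1)$ they proved gradient bounds of order $\nu^{-1/6}$, $\nu^{-1/2}|\log\nu|$ and $\nu^{-3/2}$ in dimensions $1$, $2$ and $3$. Their Conjecture 2, which they left open, asks for a bound independent of $\nu$. They state it in two forms:
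$$\|\nabla h(t)\|_\infty\le\max\{\|\nabla h_0\|_\infty,a_d\},\tag{1.1}$$
and, as "perhaps a better formulation",
$$\|\nabla h(t)\|_\infty\le F(\|\nabla h_0\|_\infty,d).\tag{1.2}$$
For fixed $\nu$, global well-posedness is known for $d\le3$ [13, 16] and in the energy-critical dimension $d=4$ [10]. For $d\ge5$, see the regularity criteria in [9] and the small-data theory in [18].

*Cahn–Hilliard.* Caffarelli and Muler [3] proved a uniform $L^\infty$ bound when $f$ is modified to grow linearly. For the cubic nonlinearity, such a bound is known for specially prepared data, as long as the limiting interface stays smooth [1]. For general non-decaying data on $\mathbb R^3$, Pennant and Zelik [21] obtained bounds that grow polynomially in time. They note that their estimates do not give global boundedness.

*The scheme.* The original stability results [11, 23] require $A$ to dominate the unknown quantity $\sup_n\|u^n\|_\infty^2$. Shen and Yang [22] truncate the potential. For the true potential, Li, Qiao and Tang [17] proved unconditional energy stability in two dimensions for $A\gtrsim\nu^{-1}|\log\nu|^2$. The three-dimensional condition in [15] also depends on $\nu$. Li [14] obtained stability with $A=O(1)$ when the time step is large relative to $\nu$.

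### New results

**Theorem 1.** *Let $1\le d\le8$. There is $C=C(d)$ with the following property. Let $\nu>0$ and $u_0\in L^\infty(\mathbb R^d)$, where $u_0=\nabla h_0$ in the case of (MBE). Then the mild solution of (MBE) or (CH) is global, is smooth for $t>0$, and satisfies*
$$\sup_{t\ge0}\|u(t)\|_\infty\le C\max\{1,\|u_0\|_\infty\}.\tag{1.3}$$
*If $u_0$ is $2\pi$-periodic with mean $\bar u$, and $\nu\le1$, then also*
$$\|u(t)\|_\infty\le C\,(1+|\bar u|+t^{-1/2}).\tag{1.4}$$

Thus (1.2) holds with $F$ of linear growth, which is the optimal growth. For periodic $h$ we have $\bar u=0$, so after time $1$ the slope is bounded independently of both $\nu\le 1$ and the data.

The form (1.1) is false. Take $h_0=h_0(x_1)$ with $h_0'=\frac\lambda2(3\cos x_1-\cos^3x_1)$. Then $\|h_0'\|_\infty=\lambda$ and $h_0'=\lambda(1-\frac38x_1^4+\cdots)$. Hence $\partial_t\partial_1h(0,0)=9\nu\lambda>0$ for every $\lambda>0$. This is the construction of [16, Theorem 1.2] at large amplitude.

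**Theorem 2.** *Let $d\le3$. There are absolute constants $K,A_0$ with the following property. Let $u^0\in L^\infty(\mathbb R^d)$, $\lambda=\max\{1,\|u^0\|_\infty\}$ and $A\ge A_0\lambda^2$. Then for all $\nu>0$ and $\tau>0$ the solution of (S) satisfies*
$$\sup_n\|u^n\|_\infty\le K\lambda.$$
*If $u^0$ is periodic with finite energy per period, then $\mathcal E(u^n)\le\mathcal E(u^{n-1})$ for all $n\ge1$.*

The constants come from compactness and are not explicit. We do not treat pointwise bounds for $d\ge9$, curved boundaries, or spatial discretization.

### Method

Where $|u|$ is large, the unstable term $-u$ is a small perturbation. Above the length $\sqrt\nu$, so is the fourth-order term. The solution is then close to a solution of the parabolic $4$-Laplace equation or of the porous medium equation. Iterating this comparison bounds averages of $|u|^4$ down to the length $\sqrt\nu$, in every dimension (Section 3).

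This step follows the compactness method of Avellaneda and Lin [2], the linearization at infinity of Chipot and Evans [5], and the intrinsic scaling of DiBenedetto and Friedman [7]. Large-scale estimates for linear fourth-order singular perturbations appear in [20].

To pass from averages to pointwise bounds we use a blow-up argument and a Liouville theorem. That theorem holds up to twice the energy-critical dimension (Section 4).

## 2. Preliminaries

Constants $c,C$ depend only on $d$, and on $\Lambda$ when a hypothesis contains such a constant. We write $\operatorname{avg}_B$ for the mean over a set $B$. We fix a standard mollifier $\zeta$ supported in $B_1$, and the weight
$$\rho(x)=e^{-\sqrt{1+|x|^2}},\qquad |\nabla^j\rho|\le C_j\rho.$$

### 2.1 Solutions and scaling

From now on $f(u)=(|u|^2-\kappa)u$, with a parameter $\kappa\ge0$. Both differential equations give
$$\partial_tu+\nu\Delta^2u=\mathcal Lf(u),\tag{2.1}$$
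where $\mathcal L=\nabla\operatorname{div}$ for (MBE) and $\mathcal L=\Delta$ for (CH).

We regard a solution of (S) as the step function equal to $u^n$ on $((n-1)\tau,n\tau]$. Put $u^-(t)=u(t-\tau)$, $\partial^\tau u=(u-u^-)/\tau$ and $\alpha=A\tau$. Then
$$\partial^\tau u=\Delta\mu,\qquad\mu=-\nu\Delta u+f(u^-)+\alpha\,\partial^\tau u.\tag{2.2}$$
For the differential equations we set $\tau=\alpha=0$, $u^-=u$ and $\partial^\tau=\partial_t$, so (2.2) includes (CH). In all three cases put
$$\sigma=\nu+\alpha+\tau,\qquad W=|u|^4+\nu|\nabla u|^2.$$

A *solution on $[a,b]$* is understood to have $u$ and all its spatial derivatives bounded on $\mathbb R^d\times[a,b]$. For (S), we require that $b$ is a grid time, that (2.2) holds on $[a+\tau,b]$, and that
$$A\ge3\sup|u|^2+\kappa.\tag{2.3}$$
Condition (2.3) will be verified by induction in Section 6.

The *$(R,\lambda)$-rescaling* about $(x_0,t_0)$ is
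$$\tilde u(x,t)=\lambda^{-1}u(x_0+Rx,\;t_0+R^2\lambda^{-2}t).$$
It is a solution of the same type, with parameters
$$\tilde\nu=\frac{\nu}{R^2\lambda^2},\quad\tilde\kappa=\frac\kappa{\lambda^2},\quad\tilde\tau=\frac{\tau\lambda^2}{R^2},\quad\tilde A=\frac A{\lambda^2},\quad\tilde\alpha=\frac\alpha{R^2}.$$
At corresponding points $\tilde W=\lambda^{-4}W$, and (2.3) is preserved.

### 2.2 Two known facts

**Fact A (local theory).** If $\|u_0\|_\infty\le\lambda$ and $\kappa\le\lambda^2$, then (2.1) has a unique bounded mild solution on $[0,c_0\nu\lambda^{-4}]$. It satisfies $\|\nabla^ju(t)\|_\infty\le C_j\lambda(\nu t)^{-j/4}$ there. In particular, a solution can be continued as long as it stays bounded.

This is the usual contraction argument, based on $\|\nabla^je^{-\nu t\Delta^2}\|_{L^\infty\to L^\infty}\le C_j(\nu t)^{-j/4}$.

**Fact B (the limit equations).** Suppose that on $\mathbb R^d\times(-\frac12,0)$, with all spaces local in $x$, one of the following holds.

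1. $v=\nabla h$, where $h\in L^4_tW^{1,4}_x$ and $\partial_th=\operatorname{div}(|\nabla h|^2\nabla h)$.
2. $v\in L^\infty_tL^4_x$, $v^3\in L^2_tH^1_x$ and $\partial_tv=\Delta(v^3)$.

Then $v$ has a representative that is continuous on $\mathbb R^d\times(-\frac12,0]$.

For case 1 see [7] and [6, Chapters VIII–IX]. In case 2, the functions $v_\pm$ are subsolutions and hence locally bounded [8, Appendix B]. Continuity of bounded sign-changing solutions is classical; see [24, 19].

### 2.3 A weighted energy estimate for (CH) and (S)

We use two choices of a constant $p$ and a function $G$ with $G'=f-f(p)$:

- **(a)** $p=0$, $\kappa\le1$ and $G(u)=\frac14u^4-\frac\kappa2u^2+1$.
- **(b)** $\frac14\le|p|\le3$, $\kappa\le\frac1{32}$ and $G(u)=(u-p)^2\big(\frac14(u+p)^2+\frac12(p^2-\kappa)\big)$.

Write $v=u-p$. Then $G(u)$ is comparable to $1+v^4$ in case (a), and to $v^2+v^4$ in case (b). In both cases $G''\ge-1$ and $|G'(u)|\le C(|v|+|v|^3)$. Put
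$$e=\tfrac\nu2|\nabla u|^2+G(u),\qquad m=\mu-f(p),\qquad w=\partial^\tau u=\Delta m,$$
$$E_1=\int\rho e,\qquad E_2=\int\rho^2e,\qquad\mathcal D=\int\rho^2(m^2+|\nabla m|^2+\alpha w^2).$$
By (2.3),
$$m=-\nu\Delta u+G'(u)+\eta,\qquad\text{where }|\eta|\le2\alpha|w|.\tag{2.4}$$

**Lemma 3.** *There is $\sigma_0\in(0,\frac14]$ such that solutions of (CH) or (S) with $\sigma\le\sigma_0$ satisfy*
$$\partial^\tau E_2+c\mathcal D\le CE_2+C\min\{E_2^{1/2}E_1,\ \|v\|_\infty^2E_2\}.\tag{2.5}$$
*For a solution on $[-1,0]$, with $I=\int_{-1}^0E_1\,dt$, it follows that*
$$\sup_{[-1/2,0]}E_2+\int_{-1/2}^0\mathcal D\,dt\le C(I+I^2).\tag{2.6}$$

*Proof.* Let $\|\cdot\|$ be the norm of $L^2(\rho^2dx)$. Taylor's formula and (2.3) give
$$\partial^\tau e\le\nu\nabla u\cdot\nabla w+G'(u^-)w+\tfrac\alpha2w^2.$$
By (2.2), this reads
$$\partial^\tau e+\tfrac\alpha2w^2\le\nu\operatorname{div}(w\nabla u)+m\Delta m.\tag{2.7}$$
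Integrated against $\rho^2$, the right side becomes
$$\nu\int\nabla m\cdot\nabla(\nabla\rho^2\cdot\nabla u)-\|\nabla m\|^2+\tfrac12\int m^2\Delta\rho^2.$$
Hence
$$\partial^\tau E_2+\tfrac12\|\nabla m\|^2+\tfrac\alpha2\|w\|^2\le C\big(\|m\|^2+\nu^2\|\nabla^2u\|^2+E_2\big).\tag{2.8}$$

Squaring (2.4) and integrating by parts gives
$$\|m-\eta\|^2\ge\nu^2\|\Delta u\|^2+2\nu\int\rho^2G''(u)|\nabla u|^2-2\nu\int G(u)\Delta\rho^2.$$
Since $\|\nabla^2u\|\le C(\|\Delta u\|+\|\nabla u\|)$, we obtain
$$\nu^2\|\nabla^2u\|^2\le C\big(\|m\|^2+\alpha^2\|w\|^2+E_2\big).\tag{2.9}$$

Next mollify (2.4) at a scale $\delta\le1$, placing the Laplacian on the mollifier. We have $\|m-m*\zeta_\delta\|\le C\delta\|\nabla m\|$. With $a(x)=\int_{B_1(x)}v^4$, this yields
$$\|m\|^2\le C\delta^2\|\nabla m\|^2+C\alpha^2\|w\|^2+C_\delta\Big(E_2+\int\rho^2a^{3/2}\Big).\tag{2.10}$$
The last integral is at most $(\sup\rho^2a)^{1/2}\int\rho a\le CE_2^{1/2}E_1$. It is also at most $C\|v\|_\infty^2E_2$. Combining (2.8)–(2.10), with $\delta$ and $\sigma_0$ small, proves (2.5).

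Finally, choose a time in $(-1,-\frac34)$ at which $E_2\le4I$. For (S), move it to the right endpoint of its step. Integrate (2.5) from that time, and let $Y$ be the supremum of $E_2$ from then on. We get $Y+\int\mathcal D\le C(1+Y^{1/2})I$, which implies (2.6). ∎

## 3. The large-scale estimate

In this section $d$ is arbitrary, and a solution may be of any of the three types. Define
$$\langle g\rangle_r=\frac{\int_{-r^2}^0\int g\,e^{-|x|/r}\,dx\,dt}{\int_{-r^2}^0\int e^{-|x|/r}\,dx\,dt},\qquad\Phi_p(u)=|u-p|^2+|u-p|^4+\nu|\nabla u|^2.$$
For $g\ge0$, $s\le r$ and $\theta\le\frac12$,
$$\langle g\rangle_s\le(r/s)^{d+2}\langle g\rangle_r,\qquad\langle 1_{\{|x|>1\}}g\rangle_\theta\le\theta^{-d-2}e^{-1/(2\theta)}\langle g\rangle_1.\tag{3.1}$$
We also use the elementary inequality
$$(|a|^2a-|b|^2b)\cdot(a-b)\ge\tfrac12(|a|^2+|b|^2)|a-b|^2\ge\tfrac14|a-b|^4.\tag{3.2}$$
Bounds and convergence below refer to the sets $B_R\times(-\frac12,0)$, for each fixed $R$.

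**Lemma 4 (compactness).** *Let $u_k$ be solutions of one type on $[-1,0]$, with $\sigma_k,\kappa_k\to0$ and nonlinearities $f_k$. Suppose that $\varepsilon_k^{-2}\langle\Phi_{p_k}(u_k)\rangle_1$ is bounded, where either*

- *(a) $p_k=0$ and $\varepsilon_k=1$, or*
- *(b) $\frac14\le|p_k|\le3$ and $\varepsilon_k\to0$.*

*Put $v_k=(u_k-p_k)/\varepsilon_k$ and $g_k=(f_k(u_k)-f_k(p_k))/\varepsilon_k$. Along a subsequence, $v_k\rightharpoonup v$ in $L^2$, $g_k\rightharpoonup g$ in $L^{4/3}$, and $\partial_tv=\mathcal Lg$. For every $0\le\phi\in C_c^\infty(\mathbb R^d\times(-\frac12,0])$,*
$$\limsup_k\iint\phi\,\big(g_k\cdot v_k+\nu_k|\nabla v_k|^2\big)\le\iint\phi\,g\cdot v.\tag{3.3}$$
*In case (a), if $g=|v|^2v$, then $v$ satisfies the hypotheses of Fact B.*

*Proof.* The functions $v_k$ and $\sqrt{\nu_k}\nabla v_k$ are bounded in $L^2$, and $\varepsilon_k^{1/2}v_k$ is bounded in $L^4$. Since $|g_k|\le C(|v_k|+\varepsilon_k^2|v_k|^3)$, we can write
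$$g_k=g_k'+\varepsilon_k^{1/2}g_k'',\qquad g_k'\text{ bounded in }L^2,\quad g_k''\text{ bounded in }L^{4/3}.\tag{3.4}$$
So the weak limits exist. In case (a) we have $v_k\rightharpoonup v$ in $L^4$, and in case (b) we have $g\in L^2$.

*Types (CH) and (S).* Apply (2.6) with the matching choice of $G$. It shows that $m_k/\varepsilon_k$ is bounded in $L^2_tH^1_x$, and that $\eta_k/\varepsilon_k=O(\sqrt{\alpha_k})$ in $L^2$. In case (a) it also bounds $v_k$ in $L^\infty_tL^4_x$. By (2.4), $m_k/\varepsilon_k\rightharpoonup g$ in $L^2_tH^1_x$.

Since $\partial^{\tau_k}v_k=\Delta m_k/\varepsilon_k$, the Aubin–Lions lemma gives $v_k\to v$ in $L^2_tH^{-1}_x$, and $\partial_tv=\Delta g$. For (S), apply that lemma to the piecewise linear interpolant, which differs from $v_k$ by $O(\tau_k)$ in this space. Therefore
$$\iint\phi\,v_km_k/\varepsilon_k\to\iint\phi\,vg.$$
By (2.4), the left side equals $\iint\phi(g_kv_k+\nu_k|\nabla v_k|^2)+o(1)$. This proves (3.3).

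*Type (MBE).* Choose potentials $h_k$ with
$$\nabla h_k=v_k,\qquad\partial_th_k+\nu_k\Delta^2h_k=\operatorname{div}g_k,\qquad\int\zeta h_k(0)=0.$$
The equation bounds $\int\zeta h_k(t)$ uniformly. By Poincaré's inequality, $h_k$ is bounded in $L^2_tH^1_x$ and $\varepsilon_k^{1/2}h_k$ is bounded in $L^4_tW^{1,4}_x$. Also $\partial_th_k$ is bounded in $L^{4/3}_tW^{-3,4/3}_x$.

By Aubin–Lions, $h_k\to h$ in $L^2$. Moreover $\varepsilon_k^{1/2}h_k$ converges in $L^4$, to $h$ in case (a) and to $0$ in case (b). With (3.4), this gives $h_kg_k\rightharpoonup hg$ in $L^1$. The limit satisfies $\nabla h=v$ and $\partial_th=\operatorname{div}g$.

Let $h^\delta,v^\delta,g^\delta$ be space-time mollifications that use only earlier times. Test the equation for $z=h_k-h^\delta$ with $\phi z$, and discard the nonnegative term at $t=0$. For fixed $\delta$,
$$\iint\phi\big[(g_k-g^\delta)\cdot(v_k-v^\delta)+\nu_k|\nabla v_k|^2\big]\le\iint\big[\tfrac12z^2\partial_t\phi-z(g_k-g^\delta)\cdot\nabla\phi\big]+O(\sqrt{\nu_k}).$$
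Let $k\to\infty$ and then $\delta\to0$. The right side tends to zero, and (3.3) follows.

In all cases, the bounds obtained above give the last assertion. ∎

**Lemma 5 (closeness to a constant at some scale).** *For each $\varepsilon>0$ there is $\delta>0$ with the following property. If $u$ is a solution on $[-1,0]$ with $\sigma,\kappa\le\delta$ and $\langle W\rangle_1\le1$, then there are $\theta\in[\delta,\frac12]$ and a constant $p$ such that*
$$\big\langle|u-p|^4+\nu|\nabla u|^2\big\rangle_\theta\le\varepsilon^4.$$

*Proof.* Otherwise take counterexamples $u_k$ with $\delta=1/k$, and apply Lemma 4(a). By (3.2) and (3.3),
$$\limsup_k\iint\phi\big(\tfrac14|u_k-v|^4+\nu_k|\nabla u_k|^2\big)\le\limsup_k\iint\phi\big((g_k-|v|^2v)\cdot(u_k-v)+\nu_k|\nabla u_k|^2\big)\le0.$$
Hence $g=|v|^2v$, and $v$ is continuous by Fact B. Put $p=v(0,0)$. By (3.1),
$$\limsup_k\big\langle|u_k-p|^4+\nu_k|\nabla u_k|^2\big\rangle_\theta\le\langle1_{B_1}|v-p|^4\rangle_\theta+C(1+|p|^4)\theta^{-d-2}e^{-1/(2\theta)}.$$
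For a small fixed $\theta$ the right side is less than $\varepsilon^4$. This is a contradiction for large $k$. ∎

**Lemma 6 (decay near a nonzero constant).** *There are $\theta_1\in(0,\frac12)$, $\delta_1\in(0,1)$ and $C_1$, depending only on $d$, with the following property. Let $u$ be a solution on $[-1,0]$ with $\sigma,\kappa\le\delta_1$. Suppose that $\frac12\le|p|\le2$ and $\langle\Phi_p(u)\rangle_1\le\varepsilon^2$, where $0<\varepsilon\le\delta_1$. Then there is $p'$ with*
$$|p'-p|\le C_1\varepsilon,\qquad\langle\Phi_{p'}(u)\rangle_{\theta_1}\le\varepsilon^2/4.$$

*Proof.* Consider any sequence $u_k,p_k,\varepsilon_k$ satisfying the hypotheses with $\delta_1$ replaced by $1/k$. It suffices to prove the conclusion along a subsequence, with $\theta_1$ and $C_1$ depending only on $d$.

Assume $p_k\to p$ and apply Lemma 4(b). We have
$$|g_k-f_k'(p_k)v_k|\le C(\varepsilon_k|v_k|^2+\varepsilon_k^2|v_k|^3)\to0\quad\text{in }L^1.$$
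So $g=av$, where $a=|p|^2\mathrm{Id}+2p\otimes p$. Thus $\partial_tv=3p^2\Delta v$ for (CH) and (S). For (MBE), $\partial_tv=a_{ij}\partial_i\partial_jv$, because $v$ is a gradient.

These are uniformly parabolic equations with constant coefficients, and $\|v\|_{L^2(B_2\times(-1/2,0))}\le C$. Therefore $\xi=v(0,0)$ satisfies
$$|\xi|\le C_1,\qquad|v-\xi|\le C(|x|+|t|)\quad\text{on }B_1\times(-\tfrac14,0].$$

Put $p_k'=p_k+\varepsilon_k\xi$. Then $\langle\Phi_{p_k'}(u_k)\rangle_1\le C\varepsilon_k^2$, so Lemma 4(b) applies with $p_k'$. The new limits are $v-\xi$ and $a(v-\xi)$. For large $k$, (3.2) gives
$$(f_k(u_k)-f_k(p_k'))\cdot(u_k-p_k')\ge c\big(|u_k-p_k'|^2+|u_k-p_k'|^4\big).$$
Hence (3.3) yields
$$\limsup_k\varepsilon_k^{-2}\iint\phi\,\Phi_{p_k'}(u_k)\le C\iint\phi|v-\xi|^2.$$
Approximate $1_{\overline B_1\times[-\theta^2,0]}\,e^{-|x|/\theta}$ from above by such functions $\phi$, and use (3.1) for the tail. This gives
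$$\limsup_k\varepsilon_k^{-2}\langle\Phi_{p_k'}(u_k)\rangle_\theta\le C\theta^2+C\theta^{-d-2}e^{-1/(2\theta)}.$$
Choose $\theta=\theta_1$ so that the right side is less than $\frac14$. ∎

**Proposition 7 (large-scale bound).** *Let $u$ be a solution on $[-1,0]$ with $\kappa\le1$ and $\langle W\rangle_1\le\Lambda$. Then*
$$\mathcal N(u):=\sup\big\{\langle W\rangle_r:\ \min(1,\sqrt\sigma)\le r\le1\big\}\le C(d,\Lambda).$$

*Proof.* Let $\tilde u$ be the $(1,\lambda)$-rescaling about the origin, with $\lambda\ge1$. Then $\tilde\sigma\le\lambda^2\sigma$ and
$$\lambda^{-d-4}\langle W\rangle_{r/\lambda}\le\langle\tilde W\rangle_r\le\lambda^{-2}\langle W\rangle_r.$$
Together with (3.1), this gives
$$\mathcal N(u)\le\lambda^{d+4}\big(\mathcal N(\tilde u)+\langle W\rangle_1\big).\tag{3.5}$$

*Step 1.* Let $\varepsilon_1=\min\{\delta_1,1/(8C_1)\}$. We claim that $\mathcal N(u)\le C$ whenever
$$\kappa\le\delta_1,\qquad\tfrac34\le|p|\le1,\qquad\langle\Phi_p(u)\rangle_1\le\varepsilon_1^2.$$
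Apply Lemma 6 to the $(\theta_1^j,1)$-rescalings for $j=0,1,\dots$, as long as $\sigma\theta_1^{-2j}\le\delta_1$. We obtain constants $p_j$, with $p_0=p$, such that
$$\langle\Phi_{p_j}(u)\rangle_{\theta_1^j}\le4^{-j}\varepsilon_1^2,\qquad|p_{j+1}-p_j|\le C_12^{-j}\varepsilon_1.$$
The total displacement is at most $\frac14$, so $\frac12\le|p_j|\le2$ at every step. The last radius is at most $C\sqrt\sigma$, and (3.1) covers the remaining radii. This proves the claim.

*Step 2.* Fix $\varepsilon=\min\{\varepsilon_1/2,1/8\}$, and take $\delta\le\delta_1$ from Lemma 5. By (3.5) we may assume $\kappa\le\delta$ and $\Lambda=1$.

Start with $r_0=1$, and suppose $\langle W\rangle_{r_j}\le1$. If $\sigma>\delta r_j^2$, stop. Otherwise Lemma 5 gives $r_{j+1}\in[\delta r_j,r_j/2]$ and $p$ with
$$\big\langle|u-p|^4+\nu|\nabla u|^2\big\rangle_{r_{j+1}}\le\varepsilon^4.$$
There are two possibilities.

If $|p|\le\frac34$, then $\langle W\rangle_{r_{j+1}}\le(\frac78)^4+8^{-4}\le1$, and we continue.

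If $|p|>\frac34$, we stop. By (3.1), $|p|\le\varepsilon+\delta^{-(d+2)/4}\le C$. Put $\lambda=\max\{1,|p|\}$, and let $\tilde u$ be the $(r_{j+1},\lambda)$-rescaling. It satisfies
$$\langle\Phi_{p/\lambda}(\tilde u)\rangle_1\le\varepsilon^2+\varepsilon^4\le\varepsilon_1^2.$$
Step 1 and (3.5) then bound $\langle W\rangle_r$ for $\sqrt\sigma\le r\le r_{j+1}$.

The procedure terminates because $\sigma>0$. However it stops, (3.1) covers all remaining radii. ∎

## 4. A Liouville theorem

**Theorem 8.** *Let $d\le8$, and let $u$ solve (MBE) or (CH) on $(-\infty,0]$ with $\nu=1$ and $\kappa=0$. Suppose that*
$$\int_{t-R^4}^t\int_{B_R(y)}W\le\Lambda R^d\qquad\text{for all }y\in\mathbb R^d,\ t\le0,\ R>0.\tag{4.1}$$
*Then $u\equiv0$.*

*Proof.* The hypotheses are invariant under spatial translations, backward time translations and the scaling $u\mapsto Ru(Rx,R^4t)$. So every estimate at unit scale, with a constant depending only on $d$ and $\Lambda$, has a counterpart at each scale and location.

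*Step 1: an $L^2$ estimate.* For both equations,
$$\int\rho u\cdot\mathcal Lf(u)\le-\int\rho\,\partial_iu\cdot\partial_if(u)+C\int\rho|u|^3|\nabla u|.$$
For (MBE) this uses $\partial_iu_j=\partial_ju_i$. Since $\partial_iu\cdot\partial_if(u)\ge|u|^2|\nabla u|^2$, testing (2.1) with $\rho u$ gives
$$\frac d{dt}\int\rho|u|^2+c\int\rho\big(|\nabla^2u|^2+|u|^2|\nabla u|^2\big)\le C\int\rho(1+W).$$
By (4.1), there is a time in $(t-2,t-1)$ at which $\int\rho|u|^2\le C$. Integrating from that time and using the invariances, we obtain, for all $y,t,r$,
$$\operatorname{avg}_{B_r(y)}|u(t)|^2\le Cr^{-2},\qquad\int_{t-1}^t\int_{B_1(y)}\big(|\nabla^2u|^2+|u|^2|\nabla u|^2\big)\le C.\tag{4.2}$$

*Step 2: two consequences.* We first use Hedberg's argument [12]. At a fixed time let $g=\chi|u|^2$, where $\chi$ is a cutoff between $B_1(y)$ and $B_2(y)$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For every $r>0$,
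$$g(x)\le\operatorname{avg}_{B_r(x)}g+Cr\,\mathcal M|\nabla g|(x)\le Cr^{-2}+Cr\,\mathcal M|\nabla g|(x).$$
Optimizing in $r$ gives $g^3\le C(\mathcal M|\nabla g|)^2$, so $\int g^3\le C\int|\nabla g|^2$. By (4.1) and (4.2),
$$\int_{t-1}^t\int_{B_1(y)}|u|^6\le C.\tag{4.3}$$

Next let $\psi\in H^2(\mathbb R^d)$ have Littlewood–Paley pieces $\psi_j$, $j\in\mathbb Z$. Write $\psi_j=K_j*\psi_j$, where $K_j=2^{jd}K_0(2^j\cdot)$ and $K_0$ is an even Schwartz function. Then $|\psi_j|^2\le C|K_j|*|\psi_j|^2$, while (4.2) gives $|K_j|*|u|^2\le C4^j$. Therefore
$$\big\||u|\psi_j\big\|_2\le C2^j\|\psi_j\|_2\le C\min\{2^j\|\psi\|_2,\ 2^{-j}\|\nabla^2\psi\|_2\}.$$
Summing in $j$ gives
$$\int|u|^2|\psi|^2\le C\|\psi\|_2\|\nabla^2\psi\|_2.\tag{4.4}$$

*Step 3: the dissipation.* Let $(D_1,D_2)=(\nabla,\operatorname{div})$ for (MBE), and $(D_1,D_2)=(\operatorname{div},\nabla)$ for (CH). Put $\mu=f(u)-\Delta u$ and $q=D_2\mu$, so that $\partial_tu=D_1q$. Then
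$$\begin{aligned}\frac d{dt}\int\rho\big(\tfrac12|\nabla u|^2+\tfrac14|u|^4\big)&=\int(\rho\mu-\partial_i\rho\,\partial_iu)\cdot D_1q\\&\le-\tfrac12\int\rho|q|^2+C\int\rho\big(|u|^6+|\nabla u|^2+|\nabla^2u|^2\big).\end{aligned}$$
Integrate from a time in $(-3,-2)$ at which $\int\rho W\le C$. By (4.1)–(4.3), $\int_{-2}^{-1}\int\rho|q|^2\le C$. Under the scaling, $q$ becomes $R^4q(Rx,R^4t)$. Thus
$$I(R):=R^{-4}\int_{-2R^4}^{-R^4}\int\rho(x/R)|q|^2\le CR^{d-8}.\tag{4.5}$$

*Step 4: $q$ vanishes.* In both cases $D_2D_1q=\Delta q$, so
$$\partial_tq+\Delta^2q=D_2\big(f'(u)D_1q\big).$$
The matrix $f'(u)$ is symmetric, with $0\le f'(u)\le3|u|^2$. By the Cauchy–Schwarz inequality for this form,
$$-\int f'(u)D_1q\cdot D_1(\rho q)\le C\int\rho|u|^2|q|^2.$$
Test the equation with $\rho q$, apply (4.4) to $\psi=\rho^{1/2}q$, and use the interpolation inequality
$$\int\rho|\nabla q|^2\le\varepsilon\int\rho|\nabla^2q|^2+C_\varepsilon\int\rho|q|^2.$$
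The result is
$$\frac d{dt}\int\rho|q|^2+\int\rho|\nabla^2q|^2\le C\int\rho|q|^2.$$
Gronwall's inequality and scaling give
$$\sup_{-R^4\le t\le0}\int\rho(x/R)|q(t)|^2+\int_{-R^4}^0\int\rho(x/R)|\nabla^2q|^2\le CI(R).\tag{4.6}$$

If $d\le7$, letting $R\to\infty$ shows that $q=0$.

If $d=8$, it shows that $q\in L^\infty_tL^2_x$ and $\nabla^2q\in L^2(\mathbb R^8\times(-\infty,0))$. Hölder's inequality and the embedding $\dot H^2(\mathbb R^8)\subset L^4$ then improve (4.5) to
$$I(R)\le C\int_{-2R^4}^{-R^4}\|\nabla^2q\|_2^2\,dt\longrightarrow0.$$
So (4.6) gives $q=0$ in this case too.

*Step 5: stationary solutions.* Now $u$ is independent of time. By (4.1)–(4.3) and scaling,
$$\operatorname{avg}_{B_R(y)}\Big(R^2|u|^2+R^4W+R^6\big(|u|^6+|\nabla^2u|^2\big)\Big)\le C.\tag{4.7}$$

For (CH), $\mu$ is constant, and (4.7) forces $\mu=0$. Then $\Delta u=u^3$, so $u^2$ is subharmonic. Its averages over large balls tend to zero, so $u=0$.

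For (MBE) we have $\Delta^2h=\operatorname{div}(|\nabla h|^2\nabla h)$. If $d\le5$, (4.7) gives $\nabla^2u=0$ and then $u=0$. For $d\ge6$ we use a monotonicity formula of the kind known for biharmonic maps [4].

Write $x=e^s\omega$ with $\omega\in S=S^{d-1}$. Put $b=d-4>0$ and $N=h_s^2+|\nabla_Sh|^2$. The equation becomes
$$\begin{aligned}&h_{ssss}+2bh_{sss}+(b^2-2b-4)h_{ss}-2b(b+2)h_s+2\Delta_Sh_{ss}+2b\Delta_Sh_s\\&\qquad-2b\Delta_Sh+\Delta_S^2h=(\partial_s+b)(Nh_s)+\operatorname{div}_S(N\nabla_Sh).\end{aligned}\tag{4.8}$$
Define
$$\begin{aligned}P(s)=\int_S\Big[&h_{sss}h_s-\tfrac12h_{ss}^2+2bh_{ss}h_s+\tfrac12(b^2-2b-4)h_s^2-|\nabla_Sh_s|^2\\&+b|\nabla_Sh|^2+\tfrac12(\Delta_Sh)^2-Nh_s^2+\tfrac14N^2\Big].\end{aligned}$$
Multiplying (4.8) by $h_s$ and integrating over $S$ gives
$$P'(s)=b\int_S\Big[2h_{ss}^2+2(b+2)h_s^2+2|\nabla_Sh_s|^2+Nh_s^2\Big]\ge0.\tag{4.9}$$

Since $h$ is smooth at the origin, $P(-\infty)=0$. Let $Z_n=[n-2,n+2]\times S$. By (4.7), $N$ and the derivatives of $h$ of orders $1$ to $3$ are bounded in $L^2(Z_n)$, uniformly in $n$. Hence $P(+\infty)<\infty$. By (4.9),
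$$h_s,\quad h_{ss},\quad\nabla_Sh_s,\quad N^{1/2}h_s\ \longrightarrow0\quad\text{in }L^2(Z_n)\text{ as }n\to\infty.\tag{4.10}$$

Let $c_n$ be the mean of $h$ on $Z_n$. By Poincaré's inequality, $h-c_n$ is bounded in $L^4(Z_n)$. Test (4.8) with $\chi(s-n)(h-c_n)$, where $0\le\chi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$.

After integration by parts, each linear term containing an $s$-derivative pairs $h_s$ or $h_{ss}$ with a function bounded in $L^2(Z_n)$. The contribution of $(\partial_s+b)(Nh_s)$ is at most
$$C\|N^{1/2}h_s\|_2^2+C\|N^{1/2}h_s\|_2\,\|N^{1/2}\|_4\,\|h-c_n\|_4.$$
All of these tend to zero by (4.10). What remains is
$$\iint\chi(s-n)\big[2b|\nabla_Sh|^2+(\Delta_Sh)^2+N|\nabla_Sh|^2\big]\to0.$$
Together with (4.10), this shows that $\int_{n-1}^{n+1}P\to0$. So $P(+\infty)=0$, and (4.9) gives $h_s\equiv0$. Thus $h$ equals its value at the origin, and $u=0$. ∎

## 5. Proof of Theorem 1

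**Proposition 9 (pointwise bound).** *Let $d\le8$, and let $u$ solve (MBE) or (CH) on $[-1,0]$ with $\nu,\kappa\le1$. If*
$$\sup_y\int_{-1}^0\int_{B_1(y)}W\le\Lambda,$$
*then $\|u(0)\|_\infty\le C(d,\Lambda)$.*

*Proof.* Let $\lambda\ge2$ and $t\in[-\frac12,0]$. Apply Proposition 7 to the $(1,\lambda)$-rescaling about $(y,t)$, at the radius $\sqrt\nu/\lambda$. In the original variables it gives
$$\operatorname{avg}_{B_{\sqrt\nu/\lambda}(y)\times(t-\nu\lambda^{-4},\,t)}W\le C\lambda^4.\tag{5.1}$$

Suppose that solutions $u_k$ satisfy the hypotheses and $\|u_k(0)\|_\infty\to\infty$. Choose $t_k\in(-\frac12,0]$ maximizing $(t+\frac12)\|u_k(t)\|_\infty^4$. Put $M_k=\|u_k(t_k)\|_\infty$ and $\ell_k=t_k+\frac12$. Then $\ell_kM_k^4\to\infty$, and $|u_k|\le2M_k$ on $[t_k-\ell_k/2,t_k]$.

Choose $x_k$ with $|u_k(x_k,t_k)|\ge M_k/2$. Let $U_k$ be the $(\sqrt{\nu_k}/M_k,M_k)$-rescaling about $(x_k,t_k)$. It has $\nu=1$ and $\kappa\le M_k^{-2}$. It satisfies $|U_k(0,0)|\ge\frac12$, and $|U_k|\le2$ on $[-\ell_kM_k^4/2,0]$.

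By Fact A, a subsequence converges locally smoothly to a nonzero solution on $(-\infty,0]$, with bounded derivatives and with $\nu=1$, $\kappa=0$. Estimate (5.1) with $\lambda=M_k/R$ shows that the limit satisfies (4.1). This contradicts Theorem 8. ∎

It remains to obtain the integral hypothesis from the initial data.

**Lemma 10.** *Let $u$ be a solution of any of the three types on $[0,t]$, with $\kappa\le1$ and $\|W(0)\|_\infty\le\Lambda$. For (S), let $0$ be a grid time. Put $R=\sqrt{t+\sigma}$. Then*
$$\sup_y\int_0^t\operatorname{avg}_{B_R(y)}W\,ds\le CR^2.$$
*For (CH) and (S), moreover, $\operatorname{avg}_{B_R(y)}W(s)\le C$ for all $y$ and all $s\in[0,t]$.*

*Proof.* Apply the $(LR,1)$-rescaling with a large constant $L=L(d,\Lambda)$. It then suffices to prove the corresponding bounds on unit balls, assuming that $t+\sigma=L^{-2}$ is small.

*Types (CH) and (S).* Use choice (a) in Lemma 3. Let $Y(s)$ be the supremum of $E_2(s)$ over all translates of the weight. Then $Y(0)\le C$ and $E_1\le CY$. By (2.5),
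$$Y(s)\le Y(0)+C\int_0^s(Y+Y^{3/2}).$$
For (CH), $Y$ is continuous, so it stays bounded for a short time.

For (S), we have $\tau\|u\|_\infty^2\le\alpha$. The second bound in (2.5) therefore gives $E_2\le E_2^-+C\sigma E_2$, and so $Y\le2Y^-$. We may thus replace $Y$ by $Y^-$ under the integral. The same short-time bound follows by induction on the steps.

*Type (MBE).* Let $\bar h=h(0)*\zeta$ and $z=h-\bar h$. The functions $z(0)$, $\nabla\bar h$ and $\nabla^2\bar h$ are bounded by $C$. Test the equation with $\rho z$ and use Young's inequality:
$$\frac d{ds}\int\rho z^2+\int\rho W\le C+C\int\rho z^4.$$
On each unit cube, $\int z^4\le\varepsilon\int|\nabla z|^4+C_\varepsilon(\int z^2)^2$. Let $Y(s)$ be the supremum of $\int\rho z^2$ over all translates of $\rho$. Summing over the cubes and absorbing the gradient term gives
$$\frac d{ds}\int\rho z^2+\tfrac12\int\rho W\le C(1+Y^2).$$
The same holds for each translate. Since $Y$ is continuous and $Y(0)\le C$, both $Y$ and $\iint\rho W$ stay bounded for a short time. ∎

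**Proof of (1.3).** By rescaling, we may assume $\|u_0\|_\infty\le1$ and $\kappa\le1$. Fact A gives $\|u(t)\|_\infty\le C$ for $t\le c_0\nu$. It also gives $\|W(t_0)\|_\infty\le C$ at $t_0=c_0\nu/2$.

Let $t\ge c_0\nu$ lie in the interval of existence. Put
$$R=\sqrt{t-t_0+\nu},\qquad\lambda=R/\sqrt{t-t_0}\in[1,C].$$
The $(R,\lambda)$-rescaling about $(0,t)$ maps $[t_0,t]$ to $[-1,0]$. By Lemma 10, it satisfies the hypotheses of Proposition 9 with $\Lambda=C(d)$. Hence $\|u(t)\|_\infty\le C(d)$. By Fact A the solution is global. ∎

**Proof of (1.4).** Put $\beta=1+|\bar u|$ and $Y=\|u-\bar u\|_{\dot H^{-1}(\mathbb T^d)}^2$. Test (2.1) with $(-\Delta)^{-1}(u-\bar u)$. For (MBE), note that $\mathcal L=\Delta$ on gradients. We get
$$Y'=-2\nu\int|\nabla u|^2-2\int f(u)\cdot(u-\bar u)\le-\int W+C\beta^4.$$
Since $Y^2\le C\int W$, comparison with the ordinary differential equation gives $Y(t)\le C(\beta^2+t^{-1})$.

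Let $\lambda=\beta+(2/t)^{1/2}$. Then $t-\lambda^{-2}\ge t/2$, and so
$$\int_{t-\lambda^{-2}}^t\int_{\mathbb T^d}W\le C\lambda^2.$$
Proposition 9, applied to the $(1,\lambda)$-rescaling about $(0,t)$, gives $\|u(t)\|_\infty\le C\lambda$. ∎

## 6. Proof of Theorem 2

We first need a discrete substitute for Fact A. It does not use (2.3).

**Lemma 11.** *Let $u^n$ solve (S). For $n\ge1$ put $t=n\tau$ and $\gamma=(\nu/t)^{1/2}+\alpha/t$. Then*
$$\|u^n\|_\infty+(\nu/\gamma)^{1/2}\|\nabla u^n\|_\infty\le C_2\Big(\|u^0\|_\infty+\gamma^{-1}\max_{j<n}\|f(u^j)\|_\infty\Big),$$
*where $C_2=C_2(d)\ge1$.*

*Proof.* Define
$$b(z)=\frac{\tau\nu z^2}{1+\alpha z},\qquad s(z)=\frac1{1+b(z)},\qquad\psi_j(z)=\frac{\tau z}{1+\alpha z}s(z)^j=\frac{b(z)}{\nu z}s(z)^j.$$
Then
$$u^n=s(-\Delta)^nu^0-\sum_{j=1}^n\psi_j(-\Delta)f(u^{n-j}).$$
All operator norms below are on $L^\infty$.

Let $\Gamma$ consist of the two rays $\arg z=\pm\pi/8$. By scaling, the kernel of $\nabla^i(z+\Delta)^{-1}$ has $L^1$ norm at most $C|z|^{i/2-1}$ for $z\in\Gamma$ and $i=0,1$. Suppose $\psi$ is rational, has no poles in the sector $|\arg z|\le\pi/8$, and vanishes at $0$ and $\infty$. Cauchy's formula gives
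$$\|\nabla^i\psi(-\Delta)\|\le C\int_\Gamma|z|^{i/2-1}|\psi(z)|\,|dz|,\qquad i=0,1.\tag{6.1}$$

In this sector $|\arg b(z)|\le\pi/4$, and $|b(z)|$ is comparable to $b(|z|)$. Hence $|s(z)|\le(1+c\,b(|z|))^{-1}$.

Define $y>0$ by $nb(y)=1$. This means $t\nu y^2=1+\alpha y$, so $\nu y$ is comparable to $\gamma$. Since $b(r)/r$ is increasing, we have $nb(r)\le r/y$ for $r\le y$ and $nb(r)\ge r/y$ for $r\ge y$. It follows that
$$\big|s(z)^n-(1+z/y)^{-1}\big|\le C\min\{|z|/y,\ y/|z|\}.$$
By (6.1) and the corresponding bounds for $(1-\Delta/y)^{-1}$,
$$\|\nabla^is(-\Delta)^n\|\le Cy^{i/2},\qquad i=0,1.\tag{6.2}$$

Summing a geometric series gives
$$\sum_{j=1}^n|\psi_j(z)|\le\frac{C}{\nu|z|}\min\{nb(|z|),1\}.$$
The minimum is at most $\min\{|z|/y,1\}$, so (6.1) gives $\sum_j\|\nabla\psi_j(-\Delta)\|\le Cy^{1/2}/\gamma$.

The minimum is also at most $\min\{t\nu|z|^2,1\}$, so $\sum_j\|\psi_j(-\Delta)\|\le C(t/\nu)^{1/2}$. Finally, $\|\tau\Delta(1-\alpha\Delta)^{-1}\|\le2\tau/\alpha$ and (6.2) bound this last sum by $Ct/\alpha$. It is therefore at most $C/\gamma$. ∎

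**Proof of Theorem 2.** By rescaling, assume $\|u^0\|_\infty\le1$, $\kappa\le1$ and $A\ge A_0\geq 1$. Each step of (S) convolves $u^{n-1}$ and $f(u^{n-1})$ with integrable kernels. By mollification, it therefore suffices to prove the bound for smooth $u^0$ with bounded derivatives. We choose $K\ge2C_2$ large, and then $A_0$. All constants $c,C$ below are independent of $K$ and $A$.

*Step 1: the initial layer.* Since $\tau\le\alpha$, the number $\gamma$ in Lemma 11 is large when $n\tau/\sigma$ is small. By induction, there is $c_1>0$ such that
$$\|u^n\|_\infty\le2C_2\qquad\text{for }n\tau\le c_1\sigma.$$
If $A_0\ge2/c_1$, then $\tau\le c_1\sigma/2$, so there is a grid time $t_0\in[c_1\sigma/2,c_1\sigma]$. At that time $\gamma$ is comparable to $1$, and Lemma 11 gives $\|W(t_0)\|_\infty\le C$.

*Step 2: a first violation.* Suppose that $n$ is the first index with $M:=\|u^n\|_\infty>K$. Then $n\tau>c_1\sigma$. Take $A_0\ge16C_2^2K^2$. Apply Lemma 11 to the last step alone, for which $\gamma\ge A$. It gives
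$$M\le C_2(K+2K^3/A)\le2C_2K.$$
Thus $A\ge4M^2$, and (2.3) holds on $[0,n\tau]$.

*Step 3: averages.* We claim that
$$\sup_y\operatorname{avg}_{B_{\sqrt\sigma}(y)}|u^j|^4\le C\qquad\text{for all }j\le n.\tag{6.3}$$
Put $T=j\tau-t_0$. For $T\le0$, the claim follows from Step 1. For $0<T\le\sigma/\sigma_0$, it follows from the last assertion of Lemma 10.

For $T>\sigma/\sigma_0$, take the $(\sqrt T,1)$-rescaling about $(y,j\tau)$. By Lemma 10, it satisfies $\langle W\rangle_1\le C$. Proposition 7 gives the same bound for the $(\sqrt{\sigma/\sigma_0},1)$-rescaling about that point. Estimate (2.6) applies to this last rescaling and proves (6.3).

*Step 4: the case $\alpha M^2\le8\nu$.* Here $\sigma\le C\nu$ and $\tau=\alpha/A\le2\nu M^{-4}$. Choose an integer $k$ with
$$2\nu M^{-4}\le k\tau\le4\nu M^{-4}.$$
If $K$ is large, then $k\le n$. Apply Lemma 11 to the last $k$ steps, for which $\gamma$ is comparable to $M^2$. It gives $\|\nabla u^n\|_\infty\le CM^2/\sqrt\nu$.

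Hence $|u^n|\ge M/2$ on some ball of radius $c\sqrt\nu/M$. By (6.3), $M^{4-d}\le C$. Since $d\le3$, we get $M\le C$.

*Step 5: the case $\alpha M^2>8\nu$.* Here $\sigma\le3\alpha M^2$. As in [14], we use positivity of second-order resolvents. Let $J=(1-\alpha\Delta)^{-1}$. From (2.2),
$$\mu^n=Jf(u^{n-1})+\frac\nu\alpha(u^n-Ju^n).$$
The second term is bounded by $M^3/4$.

For $d\le3$, the kernel of $(1-\Delta)^{-1}$ is positive, square integrable and exponentially decaying. Therefore (6.3) gives
$$J\big(|u^{n-1}|^2\big)\le C\sup_y\Big(\operatorname{avg}_{B_{\sqrt\alpha}(y)}|u^{n-1}|^4\Big)^{1/2}\le C(\sigma/\alpha)^{d/4}\le CM^{3/2}.$$
Since $|f(u^{n-1})|\le M|u^{n-1}|^2+M$, we conclude that
$$\|\mu^n\|_\infty\le\tfrac14M^3+CM^{5/2}.$$

Now write the definition of $\mu^n$ as
$$(A-\nu\Delta)u^n=Au^{n-1}-f(u^{n-1})+\mu^n.$$
The function $r\mapsto Ar-f(r)$ is odd and increasing on $[-M,M]$, and $(A-\nu\Delta)^{-1}$ has norm $1/A$ on $L^\infty$. Thus $AM\le AM-f(M)+\|\mu^n\|_\infty$. This gives
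$$M^3-M\le\tfrac14M^3+CM^{5/2},$$
so again $M\le C$.

Choose $K$ larger than the constants in Steps 4 and 5. This contradicts $M>K$ and proves the uniform bound.

In particular, (2.3) holds for all time. For periodic data of finite energy, $u^n$ and $\mu^n$ lie in $H^2$ for $n\ge1$. We may therefore integrate (2.7) over a period, which gives
$$\mathcal E(u^n)+\tau\|\nabla\mu^n\|_2^2+\tfrac A2\|u^n-u^{n-1}\|_2^2\le\mathcal E(u^{n-1}).\qquad∎$$
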